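# A short proof of well-posedness for the space-fractional Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ryszewska's existence and uniqueness theorem for the one-phase Stefan problem with Caputo flux. Rescaling both space and time removes the free boundary and leaves one autonomous semilinear equation. A single contraction argument solves this equation and shows that its solution is analytic in time. Time regularity then yields both the spatial regularity and the strict advance of the front. The proof also shows that the front is analytic for positive times, and that one of the original hypotheses is not needed for existence.

## 1. Introduction

Fix $0<\alpha<1$ and write
$$
I^af(x)=\frac1{\Gamma(a)}\int_0^x(x-\xi)^{a-1}f(\xi)\,d\xi,\qquad D^\alpha f=I^{1-\alpha}f',\qquad Lf=(D^\alpha f)'.
$$
These operators always act in the space variable. With $Q=\{(x,t):0<x<s(t),\ 0<t<T\}$, the problem is
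$$
\begin{cases}
u_t=Lu&\text{in }Q,\\
u_x(0,t)=0,\quad u(s(t),t)=0&\text{for }0<t<T,\\
\dot s(t)=-D^\alpha u(s(t),t)&\text{for }0<t<T,\\
s(0)=b,\quad u(\cdot,0)=u_0.
\end{cases}\tag{1}
$$
A *solution* is a pair $(u,s)$ such that $s:[0,T]\to(0,\infty)$ is Lipschitz,
$$
u\in C(\overline Q),\qquad u_x\in C(\overline Q\setminus\{t=0\}),\qquad u_t,\ Lu\in C(Q),\tag{2}
$$
and (1) holds, the condition on $\dot s$ almost everywhere. By (2), $D^\alpha u$ is continuous on $\overline Q\setminus\{t=0\}$ and vanishes at $x=0$. So in fact $s\in C^1(0,T]$, and the condition on $\dot s$ holds on all of $(0,T]$.

Let ${}_0H^\alpha(0,b)$ be the space of restrictions to $(0,b)$ of functions in $H^\alpha(\mathbb R)$ that vanish on $(-\infty,0)$. Equivalently [7, Ch. 1, §11], it consists of the $f\in H^\alpha(0,b)$ with $f(0)=0$ if $\alpha>\frac12$, with $\int_0^b|f|^2x^{-1}dx<\infty$ if $\alpha=\frac12$, and with no further condition if $\alpha<\frac12$. We call the data *admissible* if
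$$
b>0,\qquad u_0\in H^{1+\alpha}(0,b),\qquad u_0'\in{}_0H^\alpha(0,b),\qquad u_0(b)=0,\qquad u_0\ge0 .
$$

### Previous results

Ryszewska [13, Theorems 4 and 5, Corollary 4] considered admissible data with $u_0\not\equiv0$ and
$$
u_0(x)\le M\,\Gamma(2-\alpha)\,b^{\alpha-1}(b-x)\quad\text{on }[0,b].\tag{3}
$$
She proved that (1) has a solution with the following properties:

- $0<\dot s\le M$ almost everywhere;
- $u_x\in C(\overline Q)$ if $\alpha>\frac12$;
- for some $\beta\in(\alpha,1)$, $u(\cdot,t)\in W^{2,1/(1-\beta)}_{\rm loc}(0,s(t))$ for all $0<t\le T$.

She also proved that this solution is unique and that its front depends monotonically on the data.

Her proof first solves the problem with a prescribed Lipschitz front, using evolution operators and the generation theorem of [12]. It then obtains interior regularity by an iteration whose length grows like $1/\alpha$, proves a Hopf lemma, and applies Schauder's theorem to the front. The scheme was adapted to other boundary conditions in [10, 11], and it is the approach reported in the recent survey [9]. I know of no other proof.

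### The result

**Theorem.** *Let $0<\alpha<1$ and $T>0$, and let $(b,u_0)$ be admissible.*

**(a)** *Problem (1) has exactly one solution. The front $s$ belongs to $C^1[0,T]$ and is real analytic on $(0,T]$. The functions $u_t$ and $Lu$ extend continuously to $\overline Q\setminus\{t=0\}$. If $\alpha>\frac12$, then $u_x\in C(\overline Q)$. With $\beta=\frac{1+\alpha}2$,*
$$
u(\cdot,t)\in W^{2,1/(1-\beta)}(\varepsilon,s(t))\qquad\text{for }0<t\le T,\ 0<\varepsilon<s(t).
$$

**(b)** *If $u_0\not\equiv0$, then $\dot s>0$ on $(0,T]$. If (3) holds, then $\dot s\le M(b/s)^\alpha\le M$.*

**(c)** *Let $(u_i,s_i)$, $i=1,2$, be solutions with admissible data $(b_i,u_{0,i})$. If $b_1\le b_2$ and $u_{0,1}\le u_{0,2}$ on $[0,b_1]$, then $s_1\le s_2$, and $u_1\le u_2$ on the domain of $u_1$.*

This contains all the results of [13] stated above. It adds analyticity of the front, regularity up to the front, a sharper speed bound, and existence without (3).

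### What is new in the proof

Put
$$
y=\frac x{s(t)},\qquad d\tau=\frac{dt}{s(t)^{1+\alpha}},\qquad v(y,\tau)=u(x,t).
$$
Then (1) becomes
$$
v_\tau=Lv+\kappa(v)\,y\,v_y,\qquad v_y(0,\tau)=v(1,\tau)=0,\qquad \kappa(v):=-D^\alpha v(1).\tag{4}
$$
The front does not appear in (4). It is recovered afterwards from $\frac d{d\tau}\log s=\kappa(v)$. Since the nonlinearity has lower order than $L$, the main steps of [13] can be replaced as follows.

| Task | In [13] | Here |
|---|---|---|
| Construction | Evolution operators, a contraction, then Schauder's theorem | One semigroup and one contraction |
| Spatial regularity | Iterated fractional commutator estimates (Lemmas 2–5 there) | One Neumann series, for all $\alpha$ |
| Maximum principle | Requires interior $W^{2,p}$ regularity | Requires only (2) |
| $\dot s>0$ | Fractional Hopf lemma | Analyticity in time |
| Fronts cannot touch | Fractional Hopf lemma | Conservation of heat |

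Several ingredients are classical. The variable $y$ is Landau's [6] and is also used in [13]. The analogous change of time is standard for the ordinary Stefan problem; see [3, §3.1]. Lemma 2 is a standard argument for semilinear equations (compare [4, Ch. 3]), and Lemma 4(a) is the usual extremum principle for $D^\alpha$ [8, 13]. The perturbation $\varepsilon x$, the use of a linear barrier and the two-step form of the comparison argument follow [13], which builds on [1].

No result of [12] or [13] is assumed. Beyond basic analysis, we use only Sobolev embedding, complex interpolation, and the generation theorem for sectorial operators stated in Lemma 1.

## 2. The linear operator

In Sections 2 and 3, function spaces are complex and are taken over $(0,1)$. We use $I^aI^c=I^{a+c}$ and Young's inequality
$$
\|I^af\|_q\le\frac{\|f\|_q}{\Gamma(1+a)},\qquad 1\le q\le\infty.\tag{5}
$$

Recall that $I^\alpha$ is an isomorphism from $L^2$ onto ${}_0H^\alpha$ [2, Theorem 2.1]. Indeed, $e^{-y}I^\alpha e^{y}$ is convolution with $e^{-y}y_+^{\alpha-1}/\Gamma(\alpha)$, whose Fourier transform is $(1+i\xi)^{-\alpha}$. By the Paley–Wiener theorem, this convolution maps $L^2(0,\infty)$ isomorphically onto the functions in $H^\alpha(\mathbb R)$ that vanish on $(-\infty,0)$. Now restrict to $(0,1)$.

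For $f\in L^2$ put $Gf=I^{1+\alpha}f-(I^{1+\alpha}f)(1)$. The function $v=Gf$ satisfies
$$
v(1)=0,\qquad v'=I^\alpha f,\qquad D^\alpha v=I^1f,\qquad Lv=f.\tag{6}
$$
So $G$ is bounded and injective on $L^2$. Its inverse $A$ is the operator $L$ on the dense domain
$$
D(A)=\{v\in H^{1+\alpha}:\ v'\in{}_0H^\alpha,\ v(1)=0\}.
$$
With the norm $\|Av\|_2$, this space embeds continuously in $H^{1+\alpha}$.

Set $p=\frac2{1-\alpha}$ if $\alpha\le\frac12$, and $p=\infty$ if $\alpha>\frac12$. In both cases $\frac32-\frac1p<1+\alpha$, so we can fix $\theta\in(0,1)$ with $\theta(1+\alpha)>\frac32-\frac1p$. Complex interpolation and Sobolev embedding give
$$
Y:=[L^2,D(A)]_\theta\hookrightarrow H^{\theta(1+\alpha)}\hookrightarrow W^{1,p},\qquad\text{and }\ Y\hookrightarrow C^1[0,1]\ \text{ if }\alpha>\tfrac12.\tag{7}
$$

**Lemma 1.** *The operator $A$ generates a holomorphic semigroup on $L^2$. On the sector $S=\{z\ne0:|\arg z|<\alpha\pi/4\}$, the map $z\mapsto e^{zA}$ is holomorphic with values in the bounded operators from $L^2$ to $Y$, and*
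$$
\|e^{zA}f\|_Y\le\|f\|_Y,\qquad \|e^{zA}f\|_Y\le C|z|^{-\theta}\|f\|_2.\tag{8}
$$
*For $f\in Y$, we have $e^{zA}f\to f$ in $Y$ as $z\to0$ in $S$.*

*Proof.* Let $v\in D(A)$, and let $h$ be $v'$ extended by zero to $\mathbb R$. By (6), $D^\alpha v(0)=v(1)=0$. The kernel $e^{-\varepsilon y}y_+^{-\alpha}/\Gamma(1-\alpha)$ has Fourier transform $(\varepsilon+i\xi)^{\alpha-1}$. Integration by parts and Plancherel's theorem therefore give
$$
\langle-Av,v\rangle=\int_0^1(I^{1-\alpha}h)\,\overline h\,dy=\lim_{\varepsilon\downarrow0}\frac1{2\pi}\int_{\mathbb R}(\varepsilon+i\xi)^{\alpha-1}|\hat h(\xi)|^2\,d\xi .
$$
So the numerical range of $-A$ lies in the closed sector $|\arg\zeta|\le\frac\pi2-\omega$, where $\omega=\frac{\alpha\pi}2$.

We now apply the standard generation theorem [5, Ch. IX, §1.6]. A densely defined, boundedly invertible Hilbert space operator with this property generates a holomorphic semigroup of contractions on $|\arg z|<\omega$. On each smaller sector the semigroup is strongly continuous at $0$ and satisfies $\|Ae^{zA}\|\le C/|z|$.

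Since $e^{zA}$ commutes with $A$, it is also contractive and strongly continuous on $D(A)$. Interpolation gives (8), and density of $D(A)$ in $Y$ gives strong continuity on $Y$. Finally, $Ae^{zA}=\frac d{dz}e^{zA}$ is holomorphic and $D(A)\hookrightarrow Y$, which gives the asserted holomorphy. ∎

## 3. The autonomous equation

The function $(1-y)^{-\alpha}$ belongs to $L^{p'}$, because $\frac1p<1-\alpha$. Hence $\kappa$ is a bounded linear functional on $W^{1,p}$. By (7), the map $N(v)=\kappa(v)\,y\,v'$ is a bounded quadratic map from $Y$ to $L^2$. In particular it is holomorphic, and
$$
\|N(v)\|_2\le C|\kappa(v)|\,\|v\|_Y,\qquad \|N(v)-N(w)\|_2\le C\big(\|v\|_Y+\|w\|_Y\big)\|v-w\|_Y.\tag{9}
$$

**Lemma 2.** *For real-valued $v_0\in Y$, the equation*
$$
v(\tau)=e^{\tau A}v_0+\int_0^\tau e^{(\tau-\sigma)A}N(v(\sigma))\,d\sigma\tag{10}
$$
*has a unique maximal solution $v\in C([0,\tau_*);Y)$, and it is real-valued. On $(0,\tau_*)$ it is real analytic as a $Y$-valued function, takes values in $D(A)$, and satisfies $v_\tau=Av+N(v)$. If $\kappa(v)$ is bounded on $[0,\tau_*)$, then $\tau_*=\infty$.*

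*Proof.* **Local solution.** Let $R>\|v_0\|_Y$. Consider the Banach space of bounded holomorphic maps $v:S\cap\{|z|<r\}\to Y$ with the supremum norm, and define
$$
\Phi v(z)=e^{zA}v_0+z\int_0^1e^{(1-\rho)zA}N(v(\rho z))\,d\rho .
$$
The integrand is holomorphic in $z$ and is $O((1-\rho)^{-\theta})$ in $Y$, locally uniformly in $z$. So $\Phi v$ is holomorphic. By (8) and (9), on the closed ball of radius $2R$,
$$
\|\Phi v(z)-e^{zA}v_0\|_Y\le CR^2|z|^{1-\theta},\qquad \|\Phi v-\Phi w\|\le CR\,r^{1-\theta}\|v-w\|.
$$
Thus $\Phi$ is a contraction of this ball for some $r=r(R)>0$. Its fixed point tends to $v_0$ as $z\to0$ and solves (10) on $[0,r)$. It is real-valued there, because the Picard iterates starting from $0$ are.

**Maximal solution.** By the semigroup law, (10) can be restarted at any time. The same Lipschitz estimate on short real intervals shows that continuous solutions are unique, so there is a unique maximal solution. The time $r$ depends only on $R$. Restarting slightly before any given $\tau\in(0,\tau_*)$ therefore shows that $v$ is analytic at $\tau$. For the same reason, $\|v\|_Y$ is unbounded if $\tau_*<\infty$.

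If $\kappa(v)$ is bounded, then (8)–(10) give
$$
\|v(\tau)\|_Y\le\|v_0\|_Y+C_1\int_0^\tau(\tau-\sigma)^{-\theta}\|v(\sigma)\|_Y\,d\sigma .
$$
Choose $\lambda$ with $C_1\int_0^\infty\sigma^{-\theta}e^{-\lambda\sigma}d\sigma\le\frac12$. Multiplying by $e^{-\lambda\tau}$ and taking suprema over compact intervals gives $\|v(\tau)\|_Y\le2e^{\lambda\tau}\|v_0\|_Y$. Hence $\tau_*=\infty$.

**The differential equation.** Apply $G$ to (10) and differentiate in $L^2$, using $\frac d{d\tau}Ge^{\tau A}f=e^{\tau A}f$. This gives $Gv_\tau=v+GN(v)$ for $\tau>0$. So $v=G(v_\tau-N(v))$ lies in $D(A)$, and $Av=v_\tau-N(v)$. ∎

Write $k(\tau)=\kappa(v(\tau))$. By analyticity, $v_\tau$ takes values in $Y\subset W^{1,p}$. This lets us read (4), at each fixed time, as a Volterra equation in $y$ with a regular right-hand side.

**Lemma 3.** *The functions $v_\tau$, $v_y$ and $Lv$ are continuous on $[0,1]\times(0,\tau_*)$, and (4) holds pointwise. Moreover, $v(\cdot,\tau)\in W^{2,p}(\varepsilon,1)$ for $0<\tau<\tau_*$ and $0<\varepsilon<1$.*

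*Proof.* Put $g=Av$ and $Kf=y\,I^\alpha f$. By (6), $v_y=I^\alpha g$, so the equation reads
$$
g=v_\tau-kKg.\tag{11}
$$
Differentiating $Kf(y)=\frac{y^{1+\alpha}}{\Gamma(\alpha)}\int_0^1(1-\rho)^{\alpha-1}f(\rho y)\,d\rho$ gives
$$
(Kf)'=(1+\alpha)I^\alpha f+I^\alpha(yf'),
$$
first for $f\in C^1[0,1]$ and then, by density, for all $f\in H^1\supset W^{1,p}$. Hence
$$
|Kf|\le I^\alpha|f|,\qquad |Kf|+|(Kf)'|\le3\,I^\alpha\big(|f|+|f'|\big).
$$
Iterating these inequalities and using (5), we find that $K^n$ has norm at most $C\,3^n/\Gamma(1+n\alpha)$, both on $L^2$ and on $W^{1,p}$.

The bound on $L^2$ lets us iterate (11) to obtain
$$
g=\sum_{n\ge0}(-kK)^nv_\tau .
$$
Since $v_\tau\in C((0,\tau_*);W^{1,p})$, the bound on $W^{1,p}$ shows that the series converges in $W^{1,p}$, locally uniformly in $\tau$. Thus $g\in C((0,\tau_*);W^{1,p})$.

In particular $v_\tau$, $g$ and $v_y=I^\alpha g$ are jointly continuous, and $v_y(0,\tau)=0$. By (6), $v(1,\tau)=0$ and $Lv=g$ pointwise. Finally, $y\,v_y=Kg\in W^{1,p}$, which proves the last assertion. ∎

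## 4. The maximum principle

From now on all functions are real-valued.

**Lemma 4.** *Let $f\in C^1[0,c]$ attain its maximum at $a\in(0,c]$.*

**(a)** *$D^\alpha f(a)\ge0$, with equality only if $f$ is constant on $[0,a]$.*

**(b)** *If $a<c$ and $D^\alpha f$ is differentiable at $a$, then $Lf(a)\le0$.*

*Proof.* For $x\ge a$, write $D^\alpha f(x)=P(x)+h(x)$, where $P$ and $h$ are the contributions of $(0,a)$ and $(a,x)$ to the defining integral. Integration by parts gives
$$
\Gamma(1-\alpha)P(x)=\frac{f(a)-f(0)}{x^\alpha}+\alpha\int_0^a\frac{f(a)-f(\xi)}{(x-\xi)^{1+\alpha}}\,d\xi .
$$
Both numerators are nonnegative, so taking $x=a$ proves (a).

The formula also shows that $P$ is nonincreasing. Hence $h(x)\ge D^\alpha f(x)-D^\alpha f(a)$. If $Lf(a)>0$, then $h>0$ on some interval $(a,a+\delta)$. For $x$ in that interval, the identity $I^\alpha I^{1-\alpha}=I^1$ with base point $a$ gives
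$$
f(x)-f(a)=\frac1{\Gamma(\alpha)}\int_a^x(x-\xi)^{\alpha-1}h(\xi)\,d\xi>0 .
$$
This contradicts maximality and proves (b). ∎

**Lemma 5.** *Let $s$ be continuous and positive, and let $w$ have the regularity (2). Suppose that $w_t\le Lw$ in $Q$, that $w_x(0,t)\ge0$ for $0<t<T$, and that $w\le0$ where $t=0$ or $x=s(t)$. Then $w\le0$ in $\overline Q$.*

*Proof.* Let $\varepsilon>0$ and $0<T'<T$. The function $W=w+\varepsilon x$ satisfies
$$
W_t-LW\le-\frac{\varepsilon x^{-\alpha}}{\Gamma(1-\alpha)}<0,\qquad W_x(0,t)>0 .
$$
Consider a maximum point of $W$ on $\overline Q\cap\{t\le T'\}$. It is not in $Q$, since there Lemma 4(b) would give $W_t\ge0\ge LW$. It is not of the form $(0,t)$ with $t>0$, since $W_x(0,t)>0$. So it has $t=0$ or $x=s(t)$, and $w\le W\le\varepsilon\max s$ for $t\le T'$. Let $\varepsilon\to0$ and $T'\to T$. ∎

Apply Lemma 5 to $-u$, and then Lemma 4(a) to $-u(\cdot,t)$ at $a=s(t)$. For every solution with $u_0\ge0$ and every $t\in(0,T]$, we obtain
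$$
u\ge0,\qquad \dot s(t)\ge0,\qquad \dot s(t)=0\ \text{ only if }\ u(\cdot,t)\equiv0.\tag{12}
$$

## 5. Existence, regularity and the speed of the front

**Returning to the original variables.** For admissible data, $v_0(y)=u_0(by)$ belongs to $D(A)\subset Y$. Let $v$ be given by Lemma 2, and put
$$
\ell(\tau)=b\exp\int_0^\tau k(\sigma)\,d\sigma,\qquad t(\tau)=\int_0^\tau\ell(\sigma)^{1+\alpha}d\sigma .
$$
The map $\tau\mapsto t(\tau)$ is a $C^1$ diffeomorphism of $[0,\tau_*)$ onto an interval $[0,t_*)$, and it is analytic for $\tau>0$. Using its inverse, define
$$
s(t)=\ell(\tau(t)),\qquad u(x,t)=v\big(x/s(t),\tau(t)\big).
$$
Then $s\in C^1[0,t_*)$, and $s$ is analytic for $t>0$. By scaling, $D^\alpha u=s^{-\alpha}D^\alpha v$ and $Lu=s^{-1-\alpha}Lv$. The chain rule and (4) give
$$
\dot s=s^{-\alpha}k=-D^\alpha u(s(t),t),\qquad u_t=s^{-1-\alpha}(v_\tau-k\,y\,v_y)=Lu .
$$
By (7), $v$ is continuous up to $\tau=0$, and so is $v_y$ if $\alpha>\frac12$. Together with Lemma 3, this shows that $(u,s)$ is a solution on every interval $[0,T]$ with $T<t_*$. It has all the regularity claimed in (a), since $p\ge\frac2{1-\alpha}=\frac1{1-\beta}$. By (12), $k\ge0$.

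**An upper bound for the speed.** Suppose that for some $t_1\in[0,t_*)$ and $B\ge0$,
$$
u(x,t_1)\le B\big(1-x/s(t_1)\big)\quad\text{on }[0,s(t_1)].\tag{13}
$$
Since $\dot s\ge0$, the function $\varphi=B(1-x/s(t))$ satisfies $\varphi_t\ge0\ge L\varphi$ and $\varphi_x\le0$. Lemma 5, started at $t_1$, gives $u\le\varphi$ for $t\ge t_1$. Equality holds at the front, so Lemma 4(a) applied to $u-\varphi$ gives $\dot s\le-D^\alpha\varphi(s(t),t)$. That is,
$$
0\le k=s^\alpha\dot s\le\frac B{\Gamma(2-\alpha)}\qquad\text{for }t_1<t<t_*.\tag{14}
$$

**Global existence.** Fix $t_1\in(0,t_*)$. The function $u(\cdot,t_1)$ is $C^1$ and vanishes at $s(t_1)$, so (13) holds for some $B$. By (14) and continuity, $k$ is bounded on $[0,\tau_*)$. Lemma 2 gives $\tau_*=\infty$. Since $\ell\ge b$, also $t_*=\infty$.

**Proof of (b).** Hypothesis (3) is exactly (13) with $t_1=0$ and $B=M\Gamma(2-\alpha)b^\alpha$. In that case (14) gives $\dot s\le M(b/s)^\alpha\le M$.

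Suppose next that $\dot s(t_0)=0$ for some $t_0>0$. By (12), $v$ vanishes identically at time $\tau(t_0)$. By uniqueness for (10), it vanishes at all later times. By analyticity it vanishes on $(0,\infty)$, and by continuity $u_0\equiv0$.

## 6. Comparison and uniqueness

It remains to prove (c) for arbitrary solutions, since (c) implies uniqueness.

**Conservation of heat.** For any solution, small $\varepsilon>0$ and $0<t<T$,
$$
\frac d{dt}\int_\varepsilon^{s(t)-\varepsilon}u\,dx=\dot s\,u(s-\varepsilon,t)+D^\alpha u(s-\varepsilon,t)-D^\alpha u(\varepsilon,t).
$$
As $\varepsilon\to0$, the right side tends to $-\dot s$ locally uniformly on $(0,T)$. Hence
$$
E:=s(t)+\int_0^{s(t)}u(x,t)\,dx\tag{15}
$$
is constant on $[0,T]$. We write $E_i$ for its value on $(u_i,s_i)$.

Now assume the hypotheses of (c). Since $u_2\ge0$, Lemma 5 applied to $u_1-u_2$ shows that
$$
s_1\le s_2\text{ on }[0,t_0]\quad\Longrightarrow\quad u_1\le u_2\ \text{ for }0\le x\le s_1(t),\ 0\le t\le t_0.\tag{16}
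$$
So it suffices to compare the fronts.

**Step 1: if $b_1<b_2$, then $s_1<s_2$ on $[0,T]$.** Otherwise, let $t_0>0$ be the first time at which the fronts meet, and put $a=s_1(t_0)=s_2(t_0)$. Then $\dot s_2(t_0)\le\dot s_1(t_0)$.

By (16), the function $f=(u_1-u_2)(\cdot,t_0)$ attains its maximum value $0$ at $a$. It is not constant, because (15) gives $\int_0^af\,dx=E_1-E_2<0$. Lemma 4(a) now yields
$$
\dot s_2(t_0)-\dot s_1(t_0)=D^\alpha f(a)>0,
$$
a contradiction.

**Step 2: the general case.** Let $\delta>0$ and $b_3=b_2+\delta$, and extend $u_{0,2}$ by zero to $[0,b_3]$. The extension is continuous, so there is a smooth function $\psi$, constant near $0$, with $u_{0,2}\le\psi\le u_{0,2}+\delta$. Multiply $\psi$ by a smooth cutoff with values in $[0,1]$ that equals $1$ on $[0,b_2]$ and vanishes at $b_3$. Call the product $u_{0,3}$.

The data $(b_3,u_{0,3})$ are admissible, so Section 5 provides a solution $(u_3,s_3)$. Step 1 and (16) give $s_1<s_3$, $s_2<s_3$ and $u_2\le u_3$. Since $u_3\ge0$, (15) implies
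$$
s_1(t)-s_2(t)<s_3(t)-s_2(t)\le E_3-E_2\le\delta+\delta(b_2+\delta).
$$
Letting $\delta\to0$ gives $s_1\le s_2$. This proves (c) and completes the proof of the theorem. ∎
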